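\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\epsilon}

\title[Integral points on $y^{n-1}=x^n+k$]{The average number of integral points on $y^{n-1}=x^n+k$ is zero for large $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $0<|x^n-y^{n-1}|\le X$ has $O_n(X^{1/2+O((\log n)^2/n)})$ integer solutions. Hence, for every large $n$, the average number of integral points on the curves $y^{n-1}=x^n+k$ is zero, with almost a square-root saving. The bound is unconditional, covers points of every height, and uses no average of Selmer groups or class groups. It comes from a gap principle between points on \emph{different} curves of the family. Applied to icosahedral forms, the same method gives a polynomial bound of Hall's type for the integral points of $x^3-y^2=k$, $x^5-y^2=k$ and $x^5-y^3=k$, for all but $O(X^{49/50})$ of the integers $|k|\le X$.
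\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Which integers are differences of two perfect powers? For fixed coprime exponents $a,b\ge2$ this asks for the integral points of the curve $x^a-y^b=k$, and for $(a,b)=(3,2)$ it is the problem of Bachet, Fermat and Mordell. Siegel's theorem gives finitely many points for each $k\ne0$. One expects none at all for almost every $k$.

It is easy to show that few of these curves have a small point. The difficulty lies with the large points. The $abc$ conjecture predicts that $|x|$ is bounded by a power of $|k|$ \cite{Lang}, but Baker's method only bounds $\log|x|$ by such a power. The usual gap principles compare two points of one curve, so they cannot prevent every curve of a family from having one enormous point.

Alp\"oge \cite{Alp} combined these gap principles with averages of Selmer groups to show that elliptic curves have a bounded average number of integral points, and Alp\"oge and Ho \cite{AH} bounded the second moment. Density zero statements are known in certain twist families \cite{Chan,BC}. For the Mordell curves the average is bounded \cite{Alp}. Building on Elkies \cite{Elk} and Young \cite{You}, Chan and Koymans \cite{CK} recently counted their points with $|k|\le X$ and $x\le X^{8/3-\delta}$, and remark that larger heights need a new idea. For large exponents no suitable Selmer average is available, and as far as we know even boundedness of the average was open.

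We prove that the average is zero in an infinite sequence of these families, of unbounded genus.

\begin{thm}\label{main}
There is an absolute constant $c_0$ such that, for every sufficiently large $n$ and all $X\geq 1$,
\[
\#\{(x,y)\in\Z^2: 0<|x^n-y^{n-1}|\le X\}\ll_n X^{\frac12+c_0\frac{(\log n)^2}{n}}.
\]
\end{thm}

Write $C_{n,k}$ for the curve $y^{n-1}=x^n+k$. Since $\sum a_k^s\le(\sum a_k)^s$ for $a_k\geq0$ and $s\ge1$, we obtain:

\begin{cor}
Let $1\le s<2$, and let $n$ be large in terms of $s$. Then
\[
\lim_{X\to\infty}\frac1{2X}\sum_{0<|k|\le X}\#C_{n,k}(\Z)^s=0.
\]
In particular, $100\%$ of the curves $C_{n,k}$ have no integral point.
\end{cor}

After rescaling the variable, Theorem \ref{main} also bounds the number of integral trinomials $\theta^n+A\theta+B$ with nonzero discriminant of absolute value at most $X$.

For the smallest exponents the method controls the large points.

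\begin{thm}\label{hall}
Let $(a,b)=(3,2)$, $(5,2)$ or $(5,3)$. There is a constant $C$ such that
\[
\#\{(x,y)\in\Z^2: 0<|x^a-y^b|\le X,\ |x|>X^C\}\ll X^{49/50}.
\]
\end{thm}

Discarding those $k$ with $|k|<X^{1/2}$ gives the polynomial form of Hall's conjecture for almost all $k$.

\begin{cor}
For these $(a,b)$, and for all but $O(X^{49/50})$ integers $|k|\le X$, every integral solution of $x^a-y^b=k$ satisfies $|x|\le|k|^{2C}$.
\end{cor}

We do not prove that the average is zero for these three pairs, because Theorem \ref{hall} leaves a range of polynomial heights untreated. The threshold for $n$ in Theorem \ref{main} is large, and we have not optimized it.

Section \ref{outline} fixes notation, states the results we quote, and sketches the argument. Theorem \ref{main} is proved in Section \ref{mainproof} and Theorem \ref{hall} in Section \ref{hallproof}.

\section{Acknowledgements}

The proofs borrow several ideas. The determinants descend from those of Bombieri--Pila \cite{BP}, Heath-Brown \cite{HB} and Laurent \cite{Lau}. Passing to a cover to improve an approximation is due to Siegel, and the Wronskian in our zero estimate is Roth's. Short integers of trace zero are used by Schmidt \cite{Sch} to count number fields. The degree bound in Lemma \ref{curves} follows the pattern of the Davenport--Mason--Stothers inequality. Klein's forms \cite{Kle} were applied to Diophantine equations by Beukers \cite{Beu}, Edwards \cite{Edw} and Bennett--Dahmen \cite{BD}, and Lemma \ref{lift} is a variant of Edwards's lifting theorem. The identities \eqref{frey} come from the Frey curves of Darmon \cite{Dar}.

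\section{Notation, previous results, and outline of the argument}\label{outline}

\subsection{Notation}

Throughout, $X$ is large and $k=x^a-y^b$. Implied constants may depend on $a$ and $b$. Varieties are reduced and over $\C$, and the degree of a reducible variety is the sum of the degrees of its components. We freely use B\'ezout's theorem and the standard facts that subvarieties of bounded degree have ideals generated in bounded degree and only finitely many Hilbert functions. A polynomial has \emph{small height} if its coefficients are integers of size $X^{O(1)}$. Two matrices are \emph{within $\eta$} if corresponding entries differ by at most $\eta$.

Call $(x,y)$ \emph{minimal} if no prime satisfies $p^b\mid x$ and $p^a\mid y$. Every solution is $(m^bx,m^ay)$ with $(x,y)$ minimal, and this scaling multiplies $k$ by $m^{ab}$. Summing over $m$ shows that it suffices to prove both theorems for minimal solutions. The ratio $x^a/y^b$ determines a minimal solution with $xy\ne0$ up to signs. We keep one minimal solution for each ratio, and call these simply \emph{solutions}.

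\subsection{Previous results}

\begin{thm}[Baker's method; {\cite[Theorems 2.1, 2.2]{BEG}}]\label{baker}
Fix coprime $a,b\ge2$. If $x^a-y^b=k\ne0$ in integers, then $\log\max(|x|,|y|)\ll|k|^{O(1)}$.
\end{thm}

\begin{thm}[Waldschmidt \cite{Wal}]\label{wald}
If a nonzero polynomial of degree at most $D$ on $\C^j$ vanishes to order at least $M\ge1$ at each point of a finite set, then the set lies on a hypersurface of degree at most $jD/M$.
\end{thm}

\begin{thm}[Heath-Brown {\cite[Theorem 15]{HB}}]\label{hb}
Let $G\in\Z[x_1,\dots,x_m]$ be absolutely irreducible, with coefficients bounded by $H\ge2$. Let $B_i\ge2$, and let $P$ be the largest value at $(B_1,\dots,B_m)$ of a monomial occurring in $G$. For each $\eps>0$, the integer zeros of $G$ with $|x_i|\le B_i$ lie on
\[
\ll P^\eps(\log H)^{2m-3}\exp\Big((m-1)\Big(\frac{\prod_i\log B_i}{\log P}\Big)^{1/(m-1)}\Big)
\]
hypersurfaces of degree $O(1)$, none containing $\{G=0\}$. The constants depend only on $m$, $\deg G$ and $\eps$.
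\end{thm}

\begin{thm}[{\cite[Chapter 5]{YC}}]\label{cover}
The part of a real algebraic set of dimension at most $j$ in a ball of radius $\rho$ is covered by $O(1+(\rho/\rho')^j)$ balls of radius $\rho'$. The constant depends only on the ambient dimension and the degrees of the equations.
\end{thm}

\subsection{Sketch of the proof of Theorem \ref{main}}

A solution defines the trinomial $\theta^n-nx\theta+(n-1)y$, whose discriminant is a constant times $k$. The ordered roots give a point of a fixed curve $Y$ with an action of $S_n$. This point is very close to a fixed \emph{cusp} of $Y$, where two roots coincide.

The ring $\Z[\theta]$ has a nonzero element $z$ of trace zero whose conjugates are $O(X^{1/(2n-2)})$. The vectors of conjugates lie in a region of volume $O(X^{1/2})$. So if there were many more than $X^{1/2}$ solutions, many would have almost the same vector $z$, although they belong to different rings.

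Polynomials in $(z,\theta)$ invariant under $S_n$ take integer values at all these solutions. We form a determinant of such values. Invariance reduces the number of available polynomials by a factor $n!$, but the $n!/2$ cusps of $Y$ repay all except a factor $2$. Closeness in the many coordinates of $z$ then forces the determinant to vanish. This puts the solutions on a smaller variety, and we induct on its dimension.

If $|x|$ is huge, the degree in $z$ must be huge, and the resulting equation would be useless. We then add derivatives with respect to $z$ to the determinant. They are cheap because they leave $\theta$ alone, and a zero estimate converts high vanishing into an equation of bounded degree.

\section{Proof of Theorem \ref{main}}\label{mainproof}

\subsection{A zero estimate and a determinant bound}

The next two lemmas serve for both theorems. Let $\DD\subset\C$ be a closed disc about $0$. In a finite-dimensional space of functions holomorphic near $\DD$, the nonzero elements have boundedly many zeros in $\DD$, by compactness.

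\begin{lem}\label{zeros}
Fix such a space $\mathcal E$, an affine space $\C^N$, a bound $\Delta$, and $\eps>0$. There is a $K$ with the following property. Let $Z\subset\C^N$ be irreducible of degree at most $\Delta$. Let $\Phi(z,\zeta)\in\C[z]\otimes\mathcal E$ have degree at most $D$ in $z$, where $D\ge K$, and not vanish identically on $Z\times\DD$. Let $(z_t,\zeta_t)\in Z\times\DD$ be finitely many points with distinct $\zeta_t$, such that $\Phi(\cdot,\zeta_t)|_Z$ vanishes to order at least $\eps D$ at $z_t$. Then, with at most $K$ exceptional $t$, the $z_t$ lie on a hypersurface of degree at most $K$ not containing $Z$.
\end{lem}

\begin{proof}
The case $\dim Z=0$ is the remark above. Let $j=\dim Z\geq 1$, and choose a generic linear projection $\pi:Z\to\C^j$. It is finite, and $|z|\ll_Z1+|\pi z|$ on $Z$. Hence
\[
P(w,\zeta)=\prod_{\pi z=w}\Phi(z,\zeta)
\]
is a nonzero polynomial in $w$ of degree at most $\Delta D$. Its coefficients lie in a fixed finite-dimensional space of functions. Write $P=\sum_{i\le m}\phi_i(w)\psi_i(\zeta)$ with both families linearly independent. Then $m$ is bounded.

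Discard the boundedly many $t$ with $\psi_1(\zeta_t)=0$. Also discard those for which $Z$ is singular or $\pi$ is ramified at $z_t$; these lie on a hypersurface of bounded degree not containing $Z$. For the other $t$, the nontrivial combination $\sum_i\psi_i(\zeta_t)\phi_i$ vanishes to order at least $\eps D$ at $\pi z_t$.

Some generalized Wronskian of the $\phi_i$, formed with derivatives of order less than $m$, is nonzero. It has degree at most $m\Delta D$, and order at least $\eps D-m\ge\eps D/2$ at each remaining $\pi z_t$. Apply Theorem \ref{wald} and pull back by $\pi$.
\end{proof}

\begin{lem}\label{det}
Let $M$ be an $R\times R$ matrix with entries at most $e^E$, where $E\ge0$.
\begin{enumerate}
\item If $M$ is within $e^{E-\lambda}$ of a matrix of rank at most $\nu\le R$, where $\lambda\geq0$, then $\log|\det M|\le R(E+\log R)-\lambda(R-\nu)$.
\item Suppose that, for each $0\le\lambda\le\Lambda$, the matrix $M$ is within $e^{E-\lambda}$ of a matrix of rank at most $R((\lambda+E)/\Lambda)^m$. Then $\log|\det M|\le R\big(2E+\log R-\frac m{m+1}\Lambda\big)$.
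\end{enumerate}
\end{lem}

\begin{proof}
If $M$ is within $\eta$ of a matrix of rank less than $j$, its $j$th largest singular value is at most $R\eta$. This gives (1). In (2) it bounds that singular value by $R\exp(2E-\Lambda(j/R)^{1/m})$, and we take the product over $j$.
\end{proof}

\subsection{Small points and scales}

For each $x$ there are $O(X^{1/(n-1)})$ possible $y$. Thus $|x|\le X^{1/2}$ contributes $O(X^{1/2+1/(n-1)})$. By Theorem \ref{baker}, the other solutions lie in $O(\log X)$ ranges
\[
h\le\log|x|\le1.1h,\qquad\tfrac12\log X\le h\le X^{O(1)}.
\]
Fix one range, assume $n>12$, and put
\[
N=n(n-1),\qquad T=X^{1/(2n-2)},\qquad\beta=\frac{1.1h}{n-1},\qquad L=\frac{(n-2)h}2.
\]
Then
\begin{equation}\label{ratio}
\beta\ge\log T,\qquad\frac{N\beta}{2L}<\frac32.
\end{equation}

\subsection{Each solution gives a point near a cusp and a short vector}

Let $Y\subset\PP^{n-1}$ be the closure of the set of ordered tuples of roots of
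\begin{equation}\label{cov}
\vartheta^n-nu\vartheta+(n-1)u,\qquad u\in\C^\times.
\end{equation}
The monodromy at $u=0,\infty,1$ is an $n$-cycle, an $(n-1)$-cycle and a transposition, so the monodromy group is $S_n$. Hence $Y$ is irreducible.

For a point $(\theta_i)$ of the cone over $Y$, write
\begin{equation}\label{tri}
\prod_i(\theta-\theta_i)=\theta^n-nx\theta+(n-1)y.
\end{equation}
Here $x$ and $y$ are symmetric forms of degrees $n-1$ and $n$ with no common zero on $Y$. We have $u=x^n/y^{n-1}$, and the roots of \eqref{cov} are $\theta_ix/y$. Thus $S_n$ acts faithfully on $Y$, the function $u$ has degree $n!$, and $\deg Y=n!/N$.

The discriminant of \eqref{tri} is $\pm n^n(n-1)^{n-1}(x^n-y^{n-1})$. For $u=1+\zeta^2$, the roots of \eqref{cov} form a holomorphic vector $\vartheta(\zeta)$ near $\DD=\{|\zeta|\le\frac12\}$. Exactly two coordinates of $\vartheta(0)$ agree. So the \emph{cusps} $[\sigma\vartheta(0)]$, $\sigma\in A_n$, are distinct points of $Y$.

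\begin{lem}\label{cusps}
Let $d'\ge iN/2+c$, where $c$ depends only on $n$. Given a power series $\psi$, there is a form $\omega$ of degree $d'$ such that, modulo $\zeta^i$, we have $\omega(\vartheta(\zeta))\equiv\psi$ and $\omega(\sigma\vartheta(\zeta))\equiv0$ for $1\ne\sigma\in A_n$.
\end{lem}

\begin{proof}
Forms of any degree at least $c=n!$ take arbitrary values at the cusps. The Vandermonde form $V$ has degree $N/2$ and is $A_n$-invariant, and $V(\vartheta(\zeta))$ has a simple zero at $0$. For $l=0,\dots,i-1$ in turn, correct the coefficients of $\zeta^l$ by a multiple of $V^l$.
\end{proof}

For a solution $(x,y)$, choose a square root $\zeta$ of $k/y^{n-1}$ and put $r=y/x$. The roots of \eqref{tri} are the coordinates of $\theta=r\vartheta(\zeta)$, and
\begin{equation}\label{sizes}
|r|\ll e^\beta,\qquad|\zeta|\ll e^{-L}.
\end{equation}
Distinct solutions have distinct $\zeta$.

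The ring generated over $\Z$ by a formal root of \eqref{tri} has rank $n$ and discriminant $O(X)$. Its trace zero sublattice has covolume $O(X^{1/2})$. By Minkowski's theorem there is a $p\in\Z[\theta]$ such that $z=(p(\theta_1),\dots,p(\theta_n))$ satisfies
\[
z\ne0,\qquad|z|\ll T,\qquad z\in W:=\Big\{\sum z_i=0\Big\}\subset\C^n.
\]
Complex conjugation permutes the coordinates of $z$. After splitting into $O(1)$ cases, all the vectors $z$ lie in one real form $W_\R$ of $W$.

We identify the solution with the point $(z,[\theta])$ of $W\times Y$, on which $S_n$ acts diagonally. An $S_n$-invariant polynomial in $(z,\theta)$ with integer coefficients takes an integer value at every solution.

\subsection{Close vectors force an algebraic relation}

For $m\ge2$ put
\[
\lambda_m=1+\frac3m,\qquad\mu_m=\lambda_m\big(5(m+3)^2\big)^{1/(m-1)}.
\]
The $\mu_m$ decrease, and $\mu_m=1+O((\log m)/m)$ with an absolute constant.

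\begin{prop}\label{gap}
Let $\cZ\subset W\times Y$ be irreducible, of dimension $m\ge2$ and degree at most $\Delta$. Let $B\subset\C^n$ be a ball of radius $T^{1-\mu_m}$, and let $\cQ$ be the set of solutions on $\cZ$ with $z\in B$.
\begin{enumerate}
\item For every $C$, if $h\le C\log X$, then $\cQ$ lies in a proper closed subset of $\cZ$ of degree $O_{\Delta,C}(1)$.
\item There is a $C(\Delta)$ such that, if $h\ge C(\Delta)\log X$ and $\cZ=Z\times Y$, then $\cQ\subset Z'\times Y$ for a proper closed $Z'\subset Z$ of degree $O_\Delta(1)$.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $\cQ$ has at least two points. Then $\cZ$ dominates $Y$, and the centre $z_0$ of $B$ is $O(T)$. Write $\lambda=\lambda_m$ and $\mu=\mu_m$.

\emph{Step 1: the columns.} Let $\cR(D,d)$ be the space of polynomials of degree at most $D$ in $z$ and homogeneous of degree $d$ in $\theta$, modulo those vanishing on $\bigcup_{\sigma\in S_n}\sigma\cZ$. Since $Y$ is a curve dominated by $\cZ$,
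\[
\dim\cR(D,d)=(1+o(1))(b_0D^m+b_1D^{m-1}d),\qquad b_0\ge0,\quad b_1>0,
\]
as $\min(D,d)\to\infty$, uniformly in $\cZ$.

Let $G=S_n$ or $A_n$. Choose forms $\omega_1,\dots,\omega_{|G|}$ in $\theta$, of a fixed degree, with $\det(\sigma\omega_i)_{\sigma\in G,i}$ not identically zero on $Y$. This determinant is a nonzerodivisor on $\bigcup\sigma\cZ$. So the map $s\mapsto(\sum_{\sigma\in G}\sigma(s\omega_i))_i$ is injective, as is the map $(s_i)\mapsto\sum s_i\omega_i$ on tuples of $G$-invariants. Therefore
\begin{equation}\label{hilb}
\dim\cR(D,d)^G=\frac{1+o(1)}{|G|}(b_0D^m+b_1D^{m-1}d).
\end{equation}

Fix $d$ large and $\eps>0$ small in terms of $n$ and $\Delta$. Put
\[
D=\Big\lceil\frac{md\beta}{\log T}\Big\rceil\ge md,\qquad U=D\log T.
\]
Choose a basis $s_1,\dots,s_R$ of $\cR(D,d)^{S_n}$ consisting of symmetrized monomials. For any polynomial $s$ write $s^*(z,\zeta)=s(z,\vartheta(\zeta))$. A nontrivial combination of the $s_j$ does not vanish on $\cZ$, because it is invariant.

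\emph{Step 2: the rows.} We claim that either the conclusion holds, or there is a nonsingular integer matrix
\begin{equation}\label{matrix}
\big((\mathcal D_is_j)(z^{(i)},\theta^{(i)})\big)_{i,j\le R}.
\end{equation}
Here the points belong to $\cQ$ and may repeat. In case (1), $\mathcal D_i$ is the identity. In case (2), it is a product of at most $\eps D$ polynomial vector fields in $z$ that are tangent to $Z$ and have bounded degree and small height. These last bounds depend only on $n$ and $\Delta$.

In case (1), if no such matrix exists, a nontrivial combination of the $s_j$ vanishes on $\cQ$. As $D=O_{\Delta,C}(1)$, the conclusion holds.

In case (2), we may suppose that the vectors $z$ from $\cQ$ lie on no hypersurface of degree at most $K'$ that does not contain $Z$, where $K'$ is as large as we wish in terms of $\Delta,d,\eps$. Put $\widetilde Z=\bigcup\sigma Z$.

There is a $K_0(\Delta)$ such that the ideal of $\widetilde Z$ is generated in degree at most $K_0$, and the invariant vector fields of degree at most $K_0$ tangent to $\widetilde Z$ span the tangent space of $Z$ at a general point. Indeed, minors of a Jacobian matrix give tangent fields that span there. Multiply them by a polynomial equal to $1$ at that point and $0$ on the rest of its orbit, and average over $S_n$. The stabilizer of a general point fixes $Z$ pointwise, so the averages still span.

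Take $K'\ge2K_0$. A polynomial of degree at most $2K_0$ then vanishes on $\widetilde Z$ as soon as it vanishes on the $S_n$-orbits of the vectors from $\cQ$, and boundedly many orbits suffice. Each orbit is Galois stable, and its coordinates are algebraic integers of bounded degree with conjugates $O(T)$. By Cramer's rule, the ideal has generators of small height. A second application gives a basis of small height for the space of invariant tangent fields just described.

Products of these fields, applied to the $s_j$, take integer values at solutions. Suppose that all products of length at most $\eps D$ kill a nontrivial combination $s$ of the $s_j$ at every point of $\cQ$. Outside a hypersurface of bounded degree, $Z$ is smooth and the fields span its tangent space. At each solution outside it, $s^*(\cdot,\zeta)|_Z$ vanishes to order at least $\eps D$. If $C(\Delta)$ is large, $D$ is large enough for Lemma \ref{zeros}, which contradicts the choice of $K'$. This proves the claim.

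\emph{Step 3: approximation by a smaller space.} Put $\Phi_j=T^{-D}s_j^*$. The entries of \eqref{matrix} are $T^Dr_i^d(\mathcal D_i\Phi_j)(z^{(i)},\zeta_i)$. Since $D\le X^{O(1)}$, Cauchy's inequality on nested balls gives
\begin{equation}\label{cauchy}
|(\mathcal D_i\Phi)(z^{(i)},\zeta_i)|\le e^{O_\Delta(\eps U)}\sup_{z\in2B}|\Phi(z,\zeta_i)|
\end{equation}
for every holomorphic $\Phi$.

Set $D'=\lceil\lambda D/\mu\rceil$ and $I=\lceil\lambda U/L\rceil=O_d(1)$. Truncate the expansion of $\Phi_j$ in $(z-z_0)/T$ at degree $D'$. The error on $2B$ is at most $e^{O_d(D)-\lambda U}$. Each remaining coefficient is a function of $\zeta$. Replace it by a form of degree $d'=IN/2+c$ given by Lemma \ref{cusps} with $i=I$, depending linearly on its class modulo $\zeta^I$. Then sum the resulting polynomial over $A_n$.

This gives an $A_n$-invariant polynomial $\tilde s_j$ of bidegree $(D',d')$. By \eqref{sizes}, the terms with $\sigma\ne1$ and the tail in $\zeta$ contribute at most $e^{O_d(D)-IL}$. Thus
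\begin{equation}\label{approx}
\sup_{z\in2B}|\Phi_j(z,\zeta_i)-\tilde s_j^*(z,\zeta_i)|\le e^{O_d(D)-\lambda U}.
\end{equation}

The rows kill polynomials vanishing on $\cZ$. Hence the matrix $((\mathcal D_i\tilde s_j^*)(z^{(i)},\zeta_i))$ has rank $\nu\le\dim\cR(D',d')^{A_n}$. By \eqref{ratio}, $d'\le2\lambda md$ for large $d$. So \eqref{hilb} gives
\[
\frac\nu R\le(2+o(1))\Big(\frac\lambda\mu\Big)^{m-1}2\lambda m=\frac{4+o(1)}{5(m+3)}\le\frac1{m+3}.
\]

\emph{Step 4: the contradiction.} As $X\to\infty$, both $O_d(D)$ and $\log R$ are $o(U)$. Also $d\beta\le U/m$. Combine \eqref{cauchy}, \eqref{approx} and Lemma \ref{det}(1). The logarithm of the absolute determinant of \eqref{matrix}, divided by $RU$, is at most
\[
1+\frac1m-\lambda\Big(1-\frac1{m+3}\Big)+O_\Delta(\eps)+o(1)=-\frac1m+O_\Delta(\eps)+o(1)<0.
\]
This is impossible for a nonzero integer.
\end{proof}

\subsection{Few solutions share a vector}

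\begin{lem}\label{fixed}
Only $O(1)$ solutions in our range have a given vector $z$.
\end{lem}

\begin{proof}
The orbit of $z$ has at least $n$ elements, since $z\ne0$ and $\sum z_i=0$. Polynomials of degree $n!$ separate its points, and $\deg Y=n!/N$. The argument for \eqref{hilb}, with $\cZ=\{z\}\times Y$, therefore gives
\[
R:=\dim\cR(n!,d)^{S_n}\ge\frac d{n-1}-O(1).
\]
Take a basis $s_j$ of symmetrized monomials. The functions $s_j^*(z,\cdot)$ are independent and lie in a finite-dimensional space depending only on $d$. If there are enough solutions in terms of $d$, some $R$ of them give a nonzero integer $\det(s_j(z,\theta^{(i)}))$. Expanding in $\zeta$ bounds it by $O_d(1)(T^{n!}e^{d\beta})^Re^{-LR(R-1)/2}$. Hence
\[
0\le\frac{dh}{n-1}\Big(1.1-\frac{n-2}4\Big)+O(h)+O_d(1),
\]
which fails when $d$ and then $X$ are large.
\end{proof}

\subsection{Curves carry few solutions of polynomial height}

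\begin{lem}\label{curves}
Suppose $h\le C\log X$. An irreducible curve $\cZ\subset W\times Y$ of degree at most $\Delta$ contains $O_{\Delta,C}(X^{11/(n-4)})$ solutions.
\end{lem}

\begin{proof}
By Lemma \ref{fixed} we may assume that $u$ and some elementary symmetric function $t$ of $z$ are nonconstant on $\cZ$. At a solution, $t$ is an integer of size $O(T^n)$, so $|t|\le X$. Let $\Psi(t,u)=0$ be the irreducible equation of the image of $\cZ$. Unless there are only $O(1)$ solutions, interpolation through them shows that $\Psi$ can be taken of small height.

Let $\Sigma$ be the closure of $\{(t,x,y):xy\neq0,\ \Psi(t,x^n/y^{n-1})=0\}$. We have
\[
x=ur^{n-1},\qquad y=ur^n,\qquad k=u^{n-1}(u-1)r^N.
\]
So $\Sigma$ is an irreducible surface, and its function field has degree at least $N$ over $\C(t,k)$. Choose a primitive element $v=x+cy$ with $c$ a bounded integer. Apply Theorem \ref{hb} to the irreducible relation among $t,k,v$, with $B_1=B_2=X$ and $B_3=X^{O(1)}$. Since $\log P\ge N\log B_3$, the solutions lie on $O(X^{2/\sqrt N+\eps})$ irreducible curves $\Gamma\subset\Sigma$ of bounded degree.

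Fix a $\Gamma$ containing more than a suitable bounded number of solutions. It has equations of small height, and $u$ and $t$ are nonconstant on it. Let $s=k$ if $k$ is nonconstant on $\Gamma$, and $s=t$ otherwise. Write $e=\deg s$ and $M=\max(\deg x,\deg y)\ge1$ for the degrees as functions on $\Gamma$. We claim that
\begin{equation}\label{mason}
e\ge(n-4)/8.
\end{equation}

Differentiate with respect to $s$. The relation between $x$ and $s$ has degree at most $e$ in $x$ and at most $M$ in $s$. Implicit differentiation gives $\deg x'\le2eM$, and likewise $\deg y'\le2eM$. Taking logarithmic derivatives of $u=x^n/y^{n-1}$ and $u-1=k/y^{n-1}$ gives
\[
\frac{u-1}u=\frac{nx'/x-(n-1)y'/y}{k'/k-(n-1)y'/y}.
\]
So $\deg u\le3(2e+1)M+e$. On the other hand, $u-1=k/y^{n-1}$ and $(u-1)/u=k/x^n$ give $\deg u\ge(n-1)M-e$. This proves \eqref{mason}.

Apply Theorem \ref{hb} to the relation between $s$ and a primitive element over $\C(s)$ that is an integer linear form in $t,x,y$ with bounded coefficients. As $|s|\le X$ at solutions, $\Gamma$ contains $O(X^{8/(n-4)+\eps})$ of them. The lemma follows.
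\end{proof}

\subsection{Conclusion of proof}

Start with $W\times Y$, which has dimension $n$. Cover the region $|z|\ll T$ of $W_\R$ by $O(T^{(n-1)\mu_n})$ balls of radius $T^{1-\mu_n}$, and apply Proposition \ref{gap} in each.

Suppose that the solutions over a ball of radius $T^{1-\mu_{m+1}}$ lie on a variety of bounded degree and dimension at most $m\ge2$. By Theorem \ref{cover}, their vectors are covered by $O(T^{m(\mu_m-\mu_{m+1})})$ balls of radius $T^{1-\mu_m}$. In each of these, apply Proposition \ref{gap} to every component of dimension $m$. We end with $O(T^\kappa)$ balls, where
\[
\kappa=(n-1)\mu_n+\sum_{m=2}^{n-1}m(\mu_m-\mu_{m+1})=2\mu_2+\sum_{m=3}^{n-1}\mu_m=n+O((\log n)^2)
\]
with an absolute constant. Over each ball the solutions lie on a variety of bounded degree and dimension at most one.

First run this procedure with part (2) of the proposition. All the varieties are products with $Y$, and their degrees are bounded in terms of $n$ alone. So it is valid for $h\ge C\log X$ with a suitable $C=C(n)$. It leaves $O(1)$ vectors in each ball, hence $O(1)$ solutions by Lemma \ref{fixed}.

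For $h\le C\log X$, use part (1) and finish with Lemma \ref{curves}. In either case the range contains $O(T^\kappa X^{11/(n-4)})$ solutions. Summing over the $O(\log X)$ ranges proves Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{hall}}\label{hallproof}

We follow the large height case of the last section, with the icosahedral group in place of $S_n$ and a reduced binary form in place of the short vector. The letters of Section \ref{mainproof} are reassigned.

\subsection{Klein forms}

Let $f=uv(u^{10}+11u^5v^5-v^{10})$. The subgroup $\Gamma\subset\SL_2(\C)$ preserving its roots is the binary icosahedral group, and it fixes $f$. For a form $F$ of degree $12$ put
\[
H_F=(F_{uu}F_{vv}-F_{uv}^2)/121,\qquad T_F=(F_u\,\partial_vH_F-F_v\,\partial_uH_F)/20.
\]
By \cite{Kle}, the invariants of $\Gamma$ are generated by $f,H_f,T_f$, of degrees $12,20,30$, and $T_f^2+H_f^3=1728f^5$.

A \emph{Klein form of level $\delta\ne0$} is a form $F=\delta\cdot f\circ g$, with $g\in\SL_2$ over an algebraic closure. The level is determined by $F$, and $cF\circ\gamma$ has level $c(\det\gamma)^6\delta$. For a vector $w$ put $j(F,w)=H_F(w)^3/(\delta F(w)^5)$. This is unchanged by scaling $F$ or $w$ and by changes of basis. With $q=\zeta^5$,
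\[
j(f,(1,\zeta))=j_0(q):=-\frac{(1-228q+494q^2+228q^3+q^4)^3}{q(1+11q-q^2)^5},
\]
and $\C(\zeta)/\C(j)$ is Galois with group $A_5$.

\begin{lem}\label{normal}
There is a form $F_{c,c'}=u^{12}+\cdots$ with coefficients in $\Q[c,c']$ which, for $c^3\ne c'^2$, is a Klein form of level $(c'^2-c^3)/1728$ with $j(F_{c,c'},(1,0))=1728c^3/(c^3-c'^2)$.

If two pairs $(F,w)$ and $(F',w')$ over a field $K$ of characteristic zero have the same $j\ne0,1728,\infty$, then $F'=tF\circ\gamma$ and $\gamma w'=w$ for some $t\in K^\times$ and $\gamma\in\GL_2(K)$.
\end{lem}

\begin{proof}
For a vector $\xi$ put $\xi^*=(-f_v(\xi),f_u(\xi))/12$, so that $\det(\xi,\xi^*)=f(\xi)$. Consider $f(u\xi+v\xi^*)/f(\xi)$. Its coefficients are polynomials in $\xi$, because the numerator vanishes when $f(\xi)=0$. The coefficient of $u^{12-i}v^i$ is an invariant of degree $10i$, hence a polynomial in $c=-H_f(\xi)$ and $c'=T_f(\xi)$. This defines $F_{c,c'}$. Its level is $f(\xi)^5$, and its covariants $H,T$ take the values $-c,c'$ at $(1,0)$.

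Given $(F,w)$, scale and change basis over $K$ so that $w=(1,0)$, $F(w)=1$, and $F$ has no term $u^{11}v$. Then $F=f(u\xi+v\xi')/f(\xi)$ with $\xi'$ proportional to $\xi^*$. Rescaling $\xi$ and $\xi'$ together, we may assume $\xi'=\xi^*$. So $F=F_{c,c'}$ with $c,c'\in K$. Finally, $j$ determines $(c,c')$ up to $(t^2c,t^3c')$ with $t\in K^\times$, which corresponds to $v\mapsto tv$.
\end{proof}

\begin{lem}\label{immersion}
The coefficients of $u^{12-i}v^i$ in $f\circ g$, for $0\le i\le4$, define an immersion $\SL_2(\C)\to\C^5$.
\end{lem}

\begin{proof}
Set $u=1$. The tangent vectors at $F=f\circ g$ are $pF'-6p'F$, where $p=p_0+p_1v+p_2v^2$. We show that $p=0$ if this is $O(v^5)$. We may scale $F$ and change basis fixing $(1,0)$.

If $F(0)=0$ we may take $F=f$, and the expression is $p_0-5p_1v-11p_2v^2+O(v^5)$.

Otherwise take $F=1+a_2v^2+a_3v^3+a_4v^4+\cdots$. The coefficients $a_2,a_3$ are nonzero multiples of $c,c'$, so they do not both vanish. The fourth transvectant of $f$ with itself is zero, as $\Gamma$ has no invariant of degree $16$. This gives $a_4=-\frac{15}{44}a_2^2$. The coefficients of $1,v,v^2,v^3$ now give
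\[
p_1=0,\qquad6p_2=a_2p_0,\qquad a_3p_0=0,\qquad(12a_4-5a_2^2)p_0=0,
\]
and hence $p=0$.
\end{proof}

We also need the following geometric fact.

\begin{thm}[Mukai--Umemura \cite{MU}]\label{mu}
The closure $V\subset\PP^{12}$ of the $\SL_2$-orbit of $f$ is a smooth threefold of degree $22$. Its Picard group is generated by the hyperplane class.
\end{thm}

\subsection{Each solution gives a Klein form of small level}

Write $A=x^a$, $B=y^b$ and $\tau=k/A$. Define $n,c,c',J$ as follows.
\[
\begin{array}{c|c|c|c|c}
(a,b)&n&c&c'&J(\tau)\\\hline
(3,2)&1&x&y&1/\tau\\
(5,2)&3&4B-3A&y(8B-9A)&-(1-4\tau)^3/(27\tau)\\
(5,3)&4&y(9B-8A)&27B^2-36AB+8A^2&-(1-\tau)(1-9\tau)^3/(64\tau)
\end{array}
\]
Expansion gives
\begin{equation}\label{frey}
c^3-c'^2=\kappa A^{n-1}k,\qquad j:=\frac{1728c^3}{c^3-c'^2}=1728J(\tau),
\end{equation}
with $\kappa=1,-27,-64$ respectively. The function $J$ has degree $n$ and a simple pole at $0$. For the solutions we are counting, $\tau$ is small, so $j\ne0,1728,\infty$.

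\begin{lem}\label{lift}
There are an integral Klein form $F$ of integral level $\delta$ and a vector $w\in\Z^2$ with
\[
j(F,w)=j,\qquad|\delta|\ll|k|,\qquad|F(w)|\ll|A^{n-1}k|^{1/5}.
\]
\end{lem}

\begin{proof}
Let $N_0$ be a fixed multiple of $1728$ clearing the denominators of $F_{c,c'}$. We first construct a pair $(F_p,w_p)$ over each $\Z_p$ with invariant $j$. Write $\delta_p$ for its level.

If $v_p(j)\ge0$, let $(c_1,c_1')=(c/p^{2i},c'/p^{3i})$ be integral with $i$ maximal. Take $F_p=N_0F_{c_1,c_1'}$ and $w_p=(1,0)$. Either $v_p(c_1)\le1$ or $v_p(c_1')\le2$. Since $j$ and $j-1728$ are integral, $v_p(c_1^3-c_1'^2)\le4+v_p(1728)$.

If $v_p(j)<0$, invert the power series $1/j_0(q)=-q+\cdots\in\Z[[q]]$ to find $q\in p\Z_p$ with $j_0(q)=j$ and $v_p(q)=-v_p(j)$. Write $q=q_0m^5$, with $m$ a power of $p$ and $0\le v_p(q_0)\le4$. Take
\[
F_p=u^{11}v+11q_0u^6v^6-q_0^2uv^{11},\qquad w_p=(1,m).
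\]
Then $\delta_p=q_0$ and $v_p(F_p(w_p))=v_p(m)$.

In both cases $v_p(\delta_p)\le4$ and $5v_p(F_p(w_p))\le v_p(A^{n-1}k)$, up to bounded errors at $p\mid N_0$.

We claim that $v_p(\delta_p)\le v_p(k)$ for $p\nmid N_0$. If $n=1$ or $p\nmid x$, this follows from $v_p(\delta_p)\le v_p(c^3-c'^2)$. It is also clear if $v_p(k)\ge4$. In the remaining case $a=5$, $p\mid x$, and $v_p(k)=v_p(B)\in\{0,b\}$. Since $n-1=b$, the formula for $J$ gives
\[
0<-v_p(j)=b(v_p(A)-v_p(k))\equiv-b\,v_p(k)\pmod5.
\]
As $-b^2\equiv1\pmod5$, we get $v_p(\delta_p)=v_p(k)/b$. This proves the claim.

By Lemma \ref{normal}, $F_p=t_pF_{c,c'}\circ\gamma_p$ and $\gamma_pw_p=(1,0)$. For almost all $p$ we can take $\gamma_p=1$ and $t_p$ a unit. Choose $t\in\Q^\times$ and $\gamma\in\GL_2(\Q)$ with $t\Z_p=t_p\Z_p$ and $\gamma\Z_p^2=\gamma_p\Z_p^2$ for every $p$. Then $F=tF_{c,c'}\circ\gamma$ and $w=\gamma^{-1}(1,0)$ work.
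\end{proof}

\subsection{Decomposing the solutions into classes}

The equation $1728J(\tau)=j_0(\zeta^5)$ defines a holomorphic function $\tau(\zeta)$ near a small disc $\DD$, with $|\tau(\zeta)|\asymp|\zeta|^5$. Each solution has $\tau=\tau(\zeta)$ for a real $\zeta$, and distinct solutions have distinct $\zeta$.

The group $A_5$ has no proper subgroup of index at most $4$, so $\tau$ has degree $n$ over $\C(\zeta)$. Therefore
\begin{equation}\label{indep}
\text{the functions }\zeta^i\tau(\zeta)^l\quad(i\ge0,\ 0\le l<n)\quad\text{are linearly independent.}
\end{equation}

Apply Lemma \ref{normal} over $\R$, and swap the basis of $\Z^2$ if necessary. We obtain
\[
F=\delta\cdot f\circ g,\qquad gw=r(1,\zeta),\qquad g\in\SL_2(\R).
\]
From $F(w)=\delta r^{12}f(1,\zeta)$ and Lemma \ref{lift} we get $|r|^{12}\ll|A|^{n/5}$. Also $|\zeta|^5\ll X/|A|$. Put $\ell=\log X$, and let $C$ be large. By Theorem \ref{baker}, the solutions with $|x|>X^C$ fall into $O(\ell)$ ranges, in each of which
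\begin{equation}\label{sizes2}
|\zeta|\le e^{-L},\qquad|r|\le e^{1.0001nL/12},\qquad\log|A|\ll L,\qquad C\ell\ll L\le X^{O(1)}.
\end{equation}

Within a range, $g$ determines the solution. Indeed, two solutions with the same $g$ satisfy $|\det(w,w')|=|rr'||\zeta-\zeta'|<1$, since $n\le4$. Hence $\zeta=\zeta'$.

We take the basis of $\Z^2$ to be reduced for $g$. Then there is a power of two $S\ge1$ with
\[
g=ha_S,\qquad a_S=\begin{pmatrix}S^{-1}&0\\0&S\end{pmatrix},\qquad h\in\mathrm{SO}(2)\begin{pmatrix}p&O(S^{-2})\\0&p^{-1}\end{pmatrix},\quad p\asymp1.
\]
The coefficient $F_i$ of $u^{12-i}v^i$ in $F$ is $O(|\delta|S^{2i-12})$. As $F$ is squarefree, $F_0$ or $F_1$ is a nonzero integer, and so $S\ll X^{1/10}$.

Fix one of the $O(\ell^2)$ classes $(L,S)$, and write $S=X^\sigma$. Put
\[
\alpha=0.302+\tfrac23\sigma,\qquad\rho=X^{-\alpha}.
\]
Since $\rho\le S^{-2}$, the matrices $h$ are covered by $O(S^{-2}\rho^{-3})=O(X^{0.906})$ balls of radius $\rho$.

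For a polynomial $s$ in the coefficients of $F$, the coordinates of $w$, and $\tau$, put
\[
s^*(g,\zeta)=s(f\circ g,\ g^{-1}(1,\zeta),\ \tau(\zeta)).
\]
The action $(F,w)\mapsto(F\circ\gamma,\gamma^{-1}w)$ of $\SL_2$ corresponds to $g\mapsto g\gamma$ with $\zeta$ fixed.

\subsection{Close forms lie on curves}

\begin{prop}\label{surfaces}
Let $Z\subset\SL_2(\C)$ be irreducible, of dimension $2$ or $3$ and degree at most $\Delta$. Let $C$ be large in terms of $\Delta$. The solutions with $g\in Z$ and $h$ in a given ball of radius $\rho$ have their $g$ in a proper closed subset of $Z$ of degree $O_\Delta(1)$.
\end{prop}

\begin{proof}
Suppose not. Fix a small absolute $\eps>0$, and put
\[
d=\lceil1/\eps\rceil,\qquad\omega=0.36,\qquad D=\Big\lceil\frac{ndL}{12\omega\ell}\Big\rceil,\qquad U=D\ell.
\]
We can make $D$ as large as we like by increasing $C$. Let $\cS$ be the tensor product of the degree $D$ part of the coordinate ring of $V$, the forms of degree $d$ in $w$, and the polynomials of degree less than $n$ in $\tau$. It has a basis of monomials $s_1,\dots,s_R$, where $R=(1+O(\eps))\frac{11}3D^3nd$ by Theorem \ref{mu}. The group $\SL_2$ acts on $\cS$ with determinant $1$.

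Use the chart
\[
\gamma(\mathbf x)=\begin{pmatrix}1+x_1&x_2\\x_3&(1+x_2x_3)/(1+x_1)\end{pmatrix}\in\SL_2(\Z[[\mathbf x]]).
\]
A \emph{row of order $|\mathbf m|$} sends $s$ to the coefficient of $\mathbf x^{\mathbf m}$ in
\[
A^{n-1}s(F\circ\gamma(\mathbf x),\gamma(\mathbf x)^{-1}w,\tau)=A^{n-1}\delta^Dr^ds^*(g\gamma(\mathbf x),\zeta)
\]
at one of our solutions. Rows take integer values on the $s_j$. Let $\cS_M$ be the common kernel of the rows of order less than $M$.

If $s\in\cS_M$, every left-invariant derivative of $s^*$ of order at most $M-\eps D$ vanishes to order at least $\eps D$ in $g$ at each solution. Its degree in $g$ is at most $13D$. By Lemma \ref{zeros} and our supposition, it vanishes on $Z\times\DD$.

When $\dim Z=3$, \eqref{indep} gives $\cS_M=0$ for $M\ge\eps D$. When $\dim Z=2$, \eqref{indep} shows that each coefficient of $s$, regarded as a form on $V$, vanishes to order at least $M-\eps D$ along the image of $Z$. That divisor is a positive multiple of the hyperplane class. So in either case
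\[
\dim\cS_M\le n(d+1)\Big(\tfrac{11}3\max(D+\eps D-M,0)^3+O(D^2)\Big),
\]
and $\cS_M=0$ for $M>D+\eps D$. Choose $R$ independent rows greedily, in increasing order. The sum of their orders is
\[
\sum_{M\ge1}\dim\cS_M\le\big(\tfrac14+O(\eps)\big)RD.
\]

We bound the resulting nonzero integer determinant. We have $g\gamma(\mathbf x)=h\gamma(x_1,S^{-2}x_2,S^2x_3)a_S$. The final factor $a_S$ changes the basis of $\cS$ with determinant $1$. So the absolute determinant is at most
\[
\exp\Big(RU\Big(1+1.0001\omega+\frac{\alpha+2\sigma}4+O(\eps)\Big)\Big)\,|\det M_0|,
\]
where the entries of $M_0$ are $\rho^{|\mathbf m|}$ times the coefficient of $\mathbf x^{\mathbf m}$ in $s_j^*(h\gamma(\mathbf x),\zeta)$. By Cauchy's inequality, these normalized rows are bounded by the supremum over a ball of radius $O(\rho)$.

Expand $s_j^*$ in $\zeta$ and three local coordinates at the centre of the ball. The coefficient of a monomial of degree $i$ is at most $e^{O(D+i)}$. Give each coordinate weight $\alpha\ell$, and give $\zeta$ weight $L$. For $\lambda=O(U)$, the terms of weight greater than $\lambda$ contribute at most $e^{O(\eps U)-\lambda}$. The number of other monomials is at most
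\[
\frac{(\lambda+3\alpha\ell+L)^4}{24(\alpha\ell)^3L}.
\]
Thus Lemma \ref{det}(2) applies with $m=4$, $E=O(\eps U)$ and
\[
\Lambda=(24\alpha^3\ell^3LR)^{1/4}=(1+O(\eps))(1056\,\omega\alpha^3)^{1/4}U.
\]
We conclude that
\[
\tfrac45(1056\,\omega\alpha^3)^{1/4}\le1+1.0001\omega+\tfrac14(\alpha+2\sigma)+O(\eps).
\]
For $0\le\sigma\le1$ the left side is at least $1.439(1+\sigma)$, by concavity in $\sigma$. The right side is at most $1.436+\frac23\sigma+O(\eps)$. This is a contradiction.
\end{proof}

\subsection{Curves carry few close forms}

\begin{prop}\label{curves2}
Let $Z\subset\SL_2(\C)$ be an irreducible curve of degree at most $\Delta$, let $C$ be large in terms of $\Delta$, and put $\alpha_1=0.3755$. There are $O_\Delta(1)$ solutions with $g\in Z$ and $h$ in a given ball of radius $X^{-\alpha_1}$.
\end{prop}

\begin{proof}
Suppose that there are many. The map $g\mapsto f\circ g$ is finite and \'etale onto its image in $\C^{13}$. The image $Z_0$ of $Z$ contains many distinct rational points $F/\delta$ of height $X^{O(1)}$. By interpolation, its ideal has generators of bounded degree and small height.

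Let $\partial_1,\partial_2,\partial_3$ be the derivations in $(F,w)$ given by a basis of $\mathfrak{sl}_2(\Z)$. Choose two generators $\phi_1,\phi_2$ for which $(\partial_i\phi_j)$ has rank $2$ at a general point of $Z_0$. Let $(p_1,p_2,p_3)$ be the cross product of its columns, and put $\partial=\sum p_i(F)\partial_i$. This derivation has bounded degree and small height. The corresponding vector field on $\SL_2$ is tangent to $Z$, and vanishes at only $O_\Delta(1)$ points of it.

Fix $\eps>0$ small in terms of $\Delta$. Put $d=\lceil1/\eps\rceil$, $D=\lceil ndL/(12\ell)\rceil$ and $U=D\ell$, and take $C$ so large that $D\ge d/\eps$.

Project $Z_0$ to the coordinates $F_0,\dots,F_4$. By Lemma \ref{immersion} the image is a curve, say of degree $e$. Polynomials of degree at most $m$ restrict to a space of functions on it of dimension $\mathcal H(m)$, where
\[
em-O_\Delta(1)\le\mathcal H(m)\le e(m+1).
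\]
Take a monomial basis for $m=D$. Multiply it by the monomials of degree $d$ in $w$ and by $1,\tau,\dots,\tau^{n-1}$. This gives $s_1,\dots,s_R$, with $R=(1+O_\Delta(\eps))eDnd$. By \eqref{indep}, the $s_j^*$ are independent on $Z\times\DD$.

As rows, take $(\partial^ls_j)(F/\delta,w,\tau)=r^d(\partial^ls_j^*)(g,\zeta)$ with $l\le\eps D$. By Lemma \ref{zeros} they have rank $R$, provided that $C$ and the number of solutions are large in terms of $\Delta$. They become integral on multiplication by $A^{n-1}\delta^{D+O_\Delta(l)}$.

Now pass from $g$ to $h=ga_S^{-1}$. The coordinates $F_0,\dots,F_4$ contribute factors $S^{2i-12}\le1$ to the columns, and $w$ contributes at most $S^d=e^{O(\eps U)}$. As in \eqref{cauchy}, applying $\partial^l$ costs at most $e^{O_\Delta(\eps U)}$ times a supremum over the doubled ball.

By Lemma \ref{immersion} and compactness, three of the first five coefficients of $f\circ h$ give local coordinates, centred at the centre of the ball, on a neighbourhood of fixed size. Expand in these and $\zeta$, with weights $\alpha_1\ell$ and $L$. The rows kill polynomials vanishing on the curve. So the terms of weight at most $\lambda$ give a matrix of rank at most
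\[
\sum_{0\le i\le\lambda/L}\mathcal H\Big(\Big\lfloor\frac{\lambda-iL}{\alpha_1\ell}\Big\rfloor\Big)\le\frac{e(\lambda+\alpha_1\ell+L)^2}{2\alpha_1\ell L}.
\]
Lemma \ref{det}(2) applies with $m=2$, $E=O_\Delta(\eps U)$ and
\[
\Lambda=(2\alpha_1\ell LR/e)^{1/2}=(1+O_\Delta(\eps))(24\alpha_1)^{1/2}U.
\]
Integrality of the determinant gives $\frac23(24\alpha_1)^{1/2}\le2.0001+O_\Delta(\eps)$. The left side exceeds $2.001$, a contradiction.
\end{proof}

\subsection{Conclusion of proof}

In each of the $O(X^{0.906})$ balls of radius $\rho$, apply Proposition \ref{surfaces} first to $\SL_2$ and then to the resulting surfaces. The solutions in the ball then lie on $O(1)$ curves of bounded degree. By Theorem \ref{cover}, their matrices $h$ are covered by $O(X^{0.3755-0.302})$ balls of radius $X^{-\alpha_1}$. Each of these contains $O(1)$ solutions, by Proposition \ref{curves2}. All the degrees that occur are absolutely bounded, so one value of $C$ serves throughout. Summing over the classes gives $O(X^{0.9795}\ell^2)$ solutions, which proves Theorem \ref{hall}. \qed

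\end{document}
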